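# Cavity bounds on the robustness of networks against targeted attacks: optimal degree-degree correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity equations give the giant component of an attacked network once its degree-degree correlations are specified. We maximize this size over all correlations compatible with a given degree distribution. For a class of targeted attacks that includes highest-degree-first removal, the maximum equals the value of a convex program with one variable per degree, and an explicit matrix attains it. We obtain a necessary and sufficient condition for the onion structure to be optimal, and a bound valid for arbitrary graphs. For attacks that recalculate degrees and break ties in a fixed order, the maximum of the robustness index of Schneider *et al.* over all graphs with degrees at least two is $\frac12-\frac94\langle 1/(k+1)\rangle^2$.

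## I. Introduction

The connectivity that survives an attack on a network depends on its degrees and on which degrees are joined to which. The degrees are often fixed by cost, while the connections can be rearranged. It is therefore natural to ask how much robustness a rearrangement can provide.

Newman [1] and Goltsev *et al.* [2] analyzed random failures in degree-correlated networks. Shiraki and Kabashima [3] derived cavity equations for the giant component under degree-dependent removal of sites and bonds, and applied them to two-peak networks. Later work treated multipartite ensembles rigorously [4], and extended such equations to individual networks [5] and to block models [6]. These results evaluate a prescribed structure.

The design problem has been studied mostly by numerical means or within restricted families. Valente *et al.* [7] optimized the degree distribution of uncorrelated networks. Schneider *et al.* [8] rewired networks at fixed degrees and observed an *onion structure*, in which sites of similar degree are joined. Ma *et al.* [9] estimated the robustness attainable in this way. Tanizawa *et al.* [10] proposed weakly connected regular graphs as the optimal structure and optimized over a one-parameter family of correlations. Mizutaka and Tanizawa [11] examined all two-peak correlations, solving for the giant component numerically. Valdez and La Rocca [12] found that, with three or more degrees, even the threshold can be nonmonotonic in the correlation coefficient. Related bounds for epidemics with partially known contact matrices appear in [13]. To our knowledge, the largest giant component over all correlations has not been determined for a general degree distribution.

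We determine it for a broad class of targeted attacks. Although the problem is not given in convex form, the cavity fields of all correlated ensembles obey the same convex constraints. For these attacks, the best point satisfying the constraints is realized by an actual ensemble.

Section II fixes the notation. Section III derives the main result and compares it with known results. Section IV treats two-peak networks, arbitrary graphs and recalculated degrees. Section V is a summary.

## II. Short Summary of Correlated Networks

### A. Layers and mixing matrices

Let the degrees $k_1,\dots,k_K\ge1$ occur with frequencies $p_a>0$. The sites of degree $k_a$ form *layer* $a$, and we put $q_a=k_ap_a$. Correlations are specified by $e_{ab}=\langle k\rangle r(k_a,k_b)$, where $r$ is the joint degree distribution at the ends of a bond. A *mixing matrix* is any symmetric nonnegative matrix $e$ with row sums $q_a$.

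### B. Attacks and cavity equations

Independently, a site of layer $a$ is retained with probability $\phi_a$, and a bond between layers $a$ and $b$ with probability $\beta_a\beta_b$. This covers every degree-dependent site attack and the biased bond removal of [14]. Define, on $[0,1]$, the nondecreasing concave functions
$$
g_a(y)=\phi_a\beta_a\big[1-(1-\beta_ay)^{k_a-1}\big],\qquad
U_a(y)=\frac{\phi_a}{k_a}\big[1-(1-\beta_ay)^{k_a}\big].
$$
With the substitution $u_{k_a}=(1-\beta_ay_a)^{k_a-1}$, the equations of [3] become
$$
q_ay_a=\sum_b e_{ab}\,g_b(y_b),\qquad S(e)=\sum_a q_aU_a(y_a).\tag{1}
$$
The relevant solution is the largest one, reached by iteration from $y=1$. Then $S(e)$ is the probability that a site lies in an infinite cluster of the tree that describes the network locally. If $e$ splits into blocks, $S$ is the sum of their giant components, as in [10]. Sections III and IV A contain exact statements about Eq. (1). Sections IV B and IV C concern finite graphs directly.

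Call $y$ a *subsolution* if $q_ay_a\le\sum_be_{ab}g_b(y_b)$ for all $a$. Iteration increases a subsolution toward a solution, so every subsolution satisfies $S(e)\ge\sum_aq_aU_a(y_a)$.

### C. Onion networks

The *onion* is the mixing matrix $D=\mathrm{diag}(q_a)$. Its field $y_a^*$ is the largest fixed point of $g_a$, and we write $S^*=S(D)$. Since $g_a$ is nondecreasing and concave with $g_a(0)=0$,
$$
\min(y,y_a^*)\le g_a(y)\le\max(y,y_a^*).\tag{2}
$$
We number the layers so that $y_1^*\le\dots\le y_K^*$, with ties ordered arbitrarily.

## III. Cavity Approach to the Optimal Correlations

### A. Constraints shared by all correlations

Define the *surplus* of a layer and its partial sums by
$$
d_a=q_a\big[g_a(y_a)-y_a\big],\qquad J_a=\sum_{b\ge a}d_b,\qquad J_{K+1}=0.
$$
Fix $a$ and put $h(y)=\max(y-y_a^*,0)$. Equation (2) and the identity $y=\min(y,y_a^*)+h(y)$ give
$$
h(g_b(y))-h(y)\le
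\begin{cases}
g_b(y)-y,& b\ge a,\\
0,& b<a.
\end{cases}\tag{3}
$$
Let $y$ solve Eq. (1) for any mixing matrix. By convexity, $q_bh(y_b)\le\sum_ce_{bc}h(g_c(y_c))$. Summing over $b$, and using the symmetry of $e$ and Eq. (3), we obtain
$$
J_a\ge\sum_bq_b\big[h(g_b(y_b))-h(y_b)\big]\ge0.
$$
Hence $S(e)\le\bar S$ for every $e$, where
$$
\bar S=\max\Big\{\sum_aq_aU_a(y_a):\ y\in[0,1]^K,\ J_1,\dots,J_K\ge0\Big\}.\tag{4}
$$
The objective and each $J_a$ are concave, so this is a convex program.

### B. Construction of a mixing matrix

Conversely, suppose that $y\in[0,1]^K$ satisfies
$$
\sum_{a:\,y_a\ge\tau}d_a\ge0\quad\text{for every }\tau.\tag{5}
$$
We construct a mixing matrix for which $y$ is a subsolution. The use of an inverse M-matrix to realize a majorization relation goes back to Chao and Wong [15].

First assume that the $y_a$ are distinct. In this subsection only, number the layers by increasing $y_a$, so that Eq. (5) reads $J_a\ge0$. Put $c_a=J_a/(y_a-y_{a-1})$ for $2\le a\le K$, and $c_1=c_{K+1}=0$. Define
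$$
(\Lambda x)_a=c_a(x_a-x_{a-1})-c_{a+1}(x_{a+1}-x_a),\qquad
e=D(D+\Lambda)^{-1}D.\tag{6}
$$
The matrix $D+\Lambda$ is symmetric and strictly diagonally dominant, with nonpositive off-diagonal entries. Its inverse is therefore symmetric and nonnegative. Since $\Lambda\mathbf 1=0$, the row sums of $e$ are $q_a$, so $e$ is a mixing matrix.

We have $(\Lambda y)_a=d_a$ for $a\ge2$, and $(\Lambda y)_1=d_1-J_1\le d_1$. Thus $(D+\Lambda)y\le Dg(y)$. Multiplying by $D(D+\Lambda)^{-1}$ gives $Dy\le e\,g(y)$, as required.

If some $y_a$ coincide, merge those layers into blocks $A$, with $q_A=\sum_{a\in A}q_a$ and $q_Ag_A=\sum_{a\in A}q_ag_a$. Apply Eq. (6) to the blocks, and set $e_{ab}=e_{AB}\,q_aq_b/(q_Aq_B)$.

### C. Exactness for targeted attacks

We call an attack *monotone* if $\beta_a=\beta$ is constant and both $\phi_a$ and $y_a^*$ are nonincreasing in the degree. For degrees at least three, the following attacks are monotone:

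1. Highest-degree-first removal, with $\beta=1$.
2. Any attack with constant $\beta$ and $(k_a-1)\phi_a$ nonincreasing in the degree. Here $g_a'$ is pointwise nonincreasing in the degree, and hence so are $g_a$ and $y_a^*$.
3. The truncated power laws $\phi_a=\min\{1,c(k_a-1)^{-\alpha}\}$, with $\alpha\ge1$ and $\beta=1$.

For a monotone attack we may number the layers by decreasing degree. Let $\hat y$ be a maximizer in Eq. (4). We show that it satisfies Eq. (5).

Call a layer a *donor* if $d_a>0$ at $\hat y$, and a *recipient* if $d_a<0$. A recipient has $\hat y_a>y_a^*$. A donor has $0<\hat y_a<y_a^*$. It also has $k_a\ge3$ and $\phi_a\beta>0$, so its $g_a$ is strictly concave. We claim that
$$
a<b,\quad a\text{ a recipient},\quad b\text{ a donor}\quad\Longrightarrow\quad\hat y_a\le\hat y_b.\tag{7}
$$
Suppose not, and take a violating pair with $b-a$ minimal.

*Step 1: $J_s>0$ for $a<s\le b$.* Suppose $J_s=0$. The layers $a,\dots,s-1$ have total surplus $J_a\ge0$, so they include a donor $a'>a$. The layers $s,\dots,b$ have total surplus $-J_{b+1}\le0$, so they include a recipient $b'<b$. Minimality gives
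$$
\hat y_a\le\hat y_{a'}<y^*_{a'}\le y^*_{b'}<\hat y_{b'}\le\hat y_b,
$$
which contradicts $\hat y_a>\hat y_b$.

*Step 2: $g_a'(\hat y_a)<g_b'(\hat y_b)$.* Otherwise, strict concavity of $g_b$ gives $g_a'(\hat y_a)>g_b'(\hat y_a)$. The ratio $g_a'/g_b'$ is proportional to $(1-\beta y)^{k_a-k_b}$, which is nonincreasing in $y$. Hence $g_a>g_b$ on $(0,\hat y_a]$.

At $y_0=\min(\hat y_a,y_b^*)>0$ we then have $g_a(y_0)>g_b(y_0)\ge y_0$, so $y_0<y_a^*$. This is impossible, because $y_a^*$ exceeds neither $\hat y_a$ nor $y_b^*$.

*Step 3: an improving exchange.* Since $\phi_a\le\phi_b$, $k_a>k_b$ and $\hat y_a>\hat y_b$, we have $U_a'(\hat y_a)<U_b'(\hat y_b)$. Lower $y_a$ by $\eta/q_a$ and raise $y_b$ by $\eta/q_b$, for small $\eta>0$. The sums $J_s$ with $s\le a$ increase by Step 2. Those with $a<s\le b$ stay positive by Step 1, and the others do not change. The objective increases, which contradicts optimality and proves Eq. (7).

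Now consider the set $T=\{a:\hat y_a\ge\tau\}$. If $T$ has no recipient, its surplus is nonnegative. Otherwise, let $a$ be its recipient of lowest index. By Eq. (7), $T$ contains every donor $b>a$. Its surplus is therefore at least $J_a\ge0$. This proves Eq. (5), and we arrive at our main result.

**Theorem 1.** *For every degree distribution and attack of Sec. II, all mixing matrices satisfy $S(e)\le\bar S$. For every monotone attack,*
$$
\max_eS(e)=\bar S,
$$
*and the matrix of Sec. III B, built from any maximizer of Eq. (4), attains the maximum.*

For a nonmonotone attack, equality still holds whenever a maximizer satisfies Eq. (5).

### D. Highest-degree-first removal

Let all degrees be at least three and $\beta=1$, and index the layers by their degree. Suppose the attack has reached a degree $m$ above the minimum. Thus $\phi_k=1$ for $k<m$, $0<\phi_m<1$, and $\phi_k=0$ for $k>m$.

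Removed layers take $y_k=0$, and intact layers never have a negative surplus. Only the constraint on the total surplus remains. It is strictly feasible, and it is violated at the unconstrained optimum $y=1$. It therefore has a multiplier $\nu>0$ and holds with equality.

Put $x_k=1-\hat y_k$. Maximizing $U_k(y)+\nu[g_k(y)-y]$ gives $0<x_k<1$ for the intact layers. They are therefore donors, so layer $m$ is a recipient and also has $0<x_m<1$. The optimum is consequently
$$
\max_eS(e)=\sum_{k\le m}p_k\phi_k\big(1-x_k^k\big),\tag{8}
$$
where $x_k$ and $\nu$ are determined by
$$
\phi_k\big[x_k^{k-1}+\nu(k-1)x_k^{k-2}\big]=\nu,\qquad
\sum_{k\le m}q_k\big[\phi_k(1-x_k^{k-1})-(1-x_k)\big]=0.
$$
The maximizer is unique by strict concavity, whereas the onion has $x_k=0$ on intact layers. Thus **the onion is strictly suboptimal at every such stage of the attack.** The optimal matrix depends on the stage.

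### E. Comparison with known results

If all $y_a^*$ vanish, the constraints in Eq. (4) successively force $y_K,\dots,y_1$ to vanish. No correlation can therefore sustain a giant component after the onion has lost its own. This reproduces the optimality of the onion threshold found in [10]. For the size of the giant component, the answer is different.

Assume that no layer is exactly critical, that is, $g_a'(0)\ne1$. Then $g_a'(y_a^*)<1$, and we define
$$
\nu_a=\frac{U_a'(y_a^*)}{1-g_a'(y_a^*)}.
$$

**Corollary.** *For any attack of Sec. II with no critical layer, the onion maximizes $S$ if and only if*
$$
y_a^*<y_b^*\quad\Longrightarrow\quad\nu_a\le\nu_b.\tag{9}
$$

*Proof.* Suppose Eq. (9) holds. Order tied layers so that $\nu_a$ is nondecreasing, and put $\nu_0=0$. The concave function $U_a(y)+\nu_a[g_a(y)-y]$ is stationary at $y_a^*$. Every feasible point of Eq. (4) therefore satisfies
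$$
\sum_aq_aU_a(y_a)-S^*\le-\sum_a\nu_ad_a=-\sum_a(\nu_a-\nu_{a-1})J_a\le0.
$$

Conversely, suppose $y_a^*<y_b^*$ and $\nu_a>\nu_b$. Set $e_{ab}=e_{ba}=c$ and reduce the two diagonal entries by $c$. The implicit function theorem gives a solution near $y^*$, whose derivatives at $c=0$ obey
$$
q_a(1-g_a')\dot y_a=y_b^*-y_a^*=-q_b(1-g_b')\dot y_b .
$$
It lies in $[0,1]^K$ for small $c>0$. Hence $S(e)\ge S^*+c\,(y_b^*-y_a^*)(\nu_a-\nu_b)+O(c^2)>S^*$. ∎

For example, take $\phi_a=c/(k_a-1)$, $\beta=1$ and $k_a\ge3$. As $c\downarrow1$,
$$
y_a^*\simeq\frac{2(c-1)}{k_a-2},\qquad \nu_a\simeq\frac1{(k_a-1)(c-1)}.
$$
Both decrease with the degree, so the onion is optimal near the threshold of this attack.

## IV. Analysis of Advanced Settings

### A. Two-peak networks under nonmonotone attacks

For two layers the optimum can be located without monotonicity. Let $k_a\ge3$, $\phi_a\beta_a>0$ and $y_1^*<y_2^*$. The only parameter is $c=e_{12}\in[0,\min(q_1,q_2)]$, and the correlation coefficient is $R=1-c/q_1-c/q_2$. With $\Delta=g_2(y_2)-g_1(y_1)$, Eq. (1) reads
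$$
q_1\big[y_1-g_1(y_1)\big]=c\Delta=q_2\big[g_2(y_2)-y_2\big].\tag{10}
$$

**Theorem 2.** *$S$ is a unimodal function of $R$, possibly monotone. An interior maximum occurs where $H_1(y_1)=H_2(y_2)$, with $H_a=(1-g_a')/U_a'$.*

*Proof.* Take $c>0$ with $S>0$, so that both $y_a$ are positive. The constant vector $y_1^*$ is a subsolution, so $y_1\ge y_1^*$ and $\Delta\ge0$. If $\Delta=0$, the two functions $g_a$ would share a positive fixed point, contrary to $y_1^*<y_2^*$. Thus $\Delta>0$, $y_1>y_1^*$ and $g_1'(y_1)<1$. Equation (10) also gives $y_a<1$, so $U_a'>0$.

The positive solution is unique. Indeed, if $y\le y'$ were two of them with $\lambda=\min_ay_a/y_a'<1$, strict concavity would give $y>\lambda y'$ in both components. Moreover, $g_a'(y_a)y_a<g_a(y_a)$, so the matrix $B_{ab}=e_{ab}g_b'(y_b)/q_a$ has spectral radius below one. Hence $\Gamma=\det(I-B)>0$, and differentiating Eq. (10) in $c$ gives
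$$
\dot y_1=\frac{\Delta(1-g_2')}{q_1\Gamma},\qquad
\dot y_2=-\frac{\Delta(1-g_1')}{q_2\Gamma}<0,\qquad
\dot S=\frac{\Delta U_1'U_2'}{\Gamma}\,(H_2-H_1).
$$
Since $y_2$ grows as $c$ decreases, the positive solution continues to all smaller $c$, and it tends to $y^*$ as $c\to0$. Beyond this interval of $c$, $S=0$.

Each $H_a$ is increasing wherever it is nonnegative. While $g_2'<1$, $y_1$ increases and $y_2$ decreases, so $H_2-H_1$ strictly decreases. Once $g_2'\ge1$, this inequality persists and $H_2-H_1<0$. Thus $\dot S$ changes sign at most once, from positive to negative. ∎

### B. Arbitrary graphs

We now allow short loops and correlations of any range. Let $\beta_a=\beta>0$ and $t_a=\beta^2\phi_a<1$. In the variable $z=-\ln(1-\beta y)$, the functions $g_a$ and $U_a$ become
$$
G_a(z)=\zeta_a\big((k_a-1)z\big),\qquad V_a(z)=\frac{\phi_a}{k_a}\big(1-e^{-k_az}\big),
$$
where $\zeta_a(x)=-\ln(1-t_a+t_ae^{-x})$. These functions are again nondecreasing and concave, and $\zeta_a'\le1$. Equations (2) and (3) hold for $G_a$, with the same order of the layers.

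Let $\bar S'$ be the value of Eq. (4) with $g_a,U_a$ replaced by $G_a,V_a$, over $0\le z_a\le\max_b[-\ln(1-t_b)]$.

**Theorem 3.** *For every $\eta>0$ there is an $M$ such that, in every simple graph with degree frequencies $p_a$, the expected fraction of sites in clusters of size at least $M$ is at most $\bar S'+\eta$. If no layer is critical and Eq. (9) holds with $\nu_a(1-\beta y_a^*)$ in place of $\nu_a$, then $\bar S'=S^*$.*

In the latter case, which includes the example of Sec. III E, a union of large random regular graphs is asymptotically optimal among all graphs.

*Proof.* We first use the known fact that message passing overestimates connectivity (cf. [5]). Mark each site independently with probability $1-e^{-\epsilon}$. For a site $i$, write $\zeta_i,\phi_i,G_i$ for the quantities of its layer, and $\partial i$ for its neighbors. Monotone iteration gives a solution of
$$
z_{i\to j}=\zeta_i\Big(\epsilon+\sum_{l\in\partial i\setminus j}z_{l\to i}\Big).
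$$
For an induced subgraph $F$ containing $i$, let $\pi_i(F)$ be the probability that $i$, given that it is retained, is joined within $F$ to a marked retained site. We claim that
$$
1-\pi_i(F)\ge\exp\Big(-\epsilon-\sum_{l\in\partial i\cap F}z_{l\to i}\Big).
$$
By induction on $|F|$, the event that a neighbor $l$ and its bond to $i$ are retained and lead to a mark in $F\setminus i$ has probability at most $1-e^{-z_{l\to i}}$. The complements of these events are decreasing events of a product measure, so they are positively correlated by Harris's inequality [16]. The claim follows.

A cluster of size at least $M$ has no mark with probability at most $e^{-\epsilon M}$. Let $\bar z_a$ be the mean message entering layer $a$. By concavity, the fraction in the theorem is at most
$$
\sum_aq_aV_a(\bar z_a)+\epsilon+e^{-\epsilon M}.\tag{11}
$$

It remains to constrain $\bar z$. Let $w_{ij}$ be the mean of the messages entering $i$ other than $z_{j\to i}$. For a site of degree one, put $w_{ij}=z_{j\to i}$. With $h(z)=\max(z-z_a^*,0)$ we have
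$$
\sum_jw_{ij}=\sum_jz_{j\to i},\qquad
\sum_jh(w_{ij})\le\sum_jh(z_{j\to i}),\qquad
z_{i\to j}\le G_i(w_{ij})+\epsilon.
$$
Apply Eq. (3) at every $w_{ij}$ and sum over the $N$ sites. Concavity of $G_b$ gives
$$
NJ_a(\bar z)\ge\sum_{i}\sum_{j\in\partial i}\big[h(z_{i\to j})-\epsilon-h(z_{j\to i})\big]=-\epsilon N\langle k\rangle,
$$
because each message occurs once with each sign. By compactness, the value of the program with these relaxed constraints tends to $\bar S'$ as $\epsilon\to0$. Choosing $\epsilon$ and then $M$ in Eq. (11) proves the bound.

The last assertion follows from the first half of the proof of the Corollary. In the variable $z$, the multipliers are $\nu_a(1-\beta y_a^*)/\beta$. ∎

### C. Attacks with recalculated degrees

The attack of [8] repeatedly removes a site of largest *current* degree. Let $L(n)$ be the size of the largest cluster when $n$ of the $N$ sites remain. The robustness index is $\mathcal R=N^{-2}\sum_{n<N}L(n)$. We assume that all degrees $k_i$ are at least two, and put $W=\sum_i1/(k_i+1)$.

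For limits $N\to\infty$, let the degree distribution and its finite mean converge, with a fixed minimum degree $\delta$ of positive frequency. The degrees may be unbounded. Put $\omega=\lim W/N$.

**Theorem 4.**

*(i) For every simple graph and every rule for breaking ties,*
$$
L(n)\le\max\{2,\ \min(n,\ 2n-3W+1)\}.\tag{12}
$$

*(ii) If ties are broken by any prescribed priority order of the sites, one graph with the given degrees attains Eq. (12) for all $n$ simultaneously, up to $o(N)$. Hence*
$$
\max\mathcal R\ \longrightarrow\ \frac12-\frac94\,\omega^2.\tag{13}
$$

*(iii) In any sequence of graphs approaching this value, for each fixed $j\ge2$, all but $o(N)$ sites have at most $j$ neighbors of degree at most $j$.*

Part (iii) forces hubs to be joined mostly to other hubs, which is a form of the layering observed in [8].

Our potential adapts the greedy proof of the Caro–Wei bound [17]. Its initial value also occurs in the fragmentation bounds of [18]. The construction is of Havel–Hakimi type (cf. [19]).

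*Proof of (i).* Suppose $L(n)\ge3$. The remaining graph then has maximum degree $\mu\ge2$, and every removed site had current degree at least $\mu$. Define
$$
\chi(d)=\frac{d-2}{d+1}\quad(d\ge2),\qquad
\chi(d)=\frac{3(d-2)}{\mu(\mu+1)}\quad(d\le2),
$$
and let $X$ be the sum of $\chi$ over the current degrees. Initially $X=N-3W$.

For $m\ge\mu$ and $1\le d\le m$, we have $\chi(d)-\chi(d-1)\ge3/[m(m+1)]$. Removing a site of maximum degree $m$ therefore lowers $X$ by at least
$$
\frac{m-2}{m+1}+\frac3{m+1}=1.
$$
When $n$ sites remain, $X\le n-3W$.

On the other hand, $\chi(d)\ge\alpha(d-2)$ for $0\le d\le\mu$, where $\alpha=1/2$ if $\mu=2$, and $\alpha=1/(\mu+1)\le1/4$ otherwise. At least $L-1$ bonds remain, so
$$
-2\alpha(n+1-L)\le X\le n-3W.\tag{14}
$$
Since $2\alpha\le1$, Eq. (12) follows.

*Proof of (ii).* First suppose that the number $N_k$ of sites of each degree $k$ is a multiple of $2(k+1)$. Let $A_{k_{\max}}$ be the top layer. For $j=k_{\max},\dots,3$, proceed as follows:

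1. Let $B_j$ consist of the first $|A_j|/(j+1)$ sites of $A_j$ in priority order.
2. Split $A_j\setminus B_j$ into groups of $j$ sites, and join each site of $B_j$ to its own group.
3. Let $A_{j-1}$ consist of $A_j\setminus B_j$ and the sites of degree $j-1$.

By induction, $|A_j|/(j+1)=\sum_{k\ge j}N_k/(k+1)$ is an integer, and $|A_2|=3W$ is even. Join $A_2$ into a cycle, placing the first half of its sites, in priority order, at alternate positions. The resulting graph is simple and has the prescribed degrees.

After $B_{k_{\max}},\dots,B_{j+1}$ have been removed, the sites of maximum current degree are exactly those of $A_j$. The sites of $B_j$ are mutually nonadjacent and have priority, so they are removed next. Each remaining site of a set $B_j$ has neighbors in $A_{j-1}$. The graph therefore stays connected until $n=3W$.

The attack then removes alternate sites along the cycle. After $i$ such removals, $1\le i\le3W/2$, we have $L=3W+1-2i=2n-3W+1$.

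For a general degree sequence, set aside the sites above a slowly growing degree cutoff, together with the remainders needed for divisibility. Their total degree is $o(N)$. Add $o(N)$ sites of degree $\delta$, preserving divisibility, and join the other set-aside sites to distinct sites of degree $\delta$ in this group.

The residual degrees equal $\delta$ or $\delta-1$ and have an even sum. With more than $\delta$ such sites, they can be realized by a simple graph. This separate piece does not change the order of removal in the main part, so it costs only $o(N)$ in $L(n)$. Finally,
$$
\int_0^1\min\{x,\max(2x-3\omega,0)\}\,dx=\frac12-\frac94\omega^2.
$$

*Proof of (iii).* If $\mathcal R$ approaches Eq. (13), some $n\in[2W,5W/2]$ has $L(n)\ge2n-3W-o(N)$. At this $n$ we must have $\mu=2$, since for $\mu\ge3$ Eq. (14) gives $L\le3n-6W+1$. By Eq. (14) again, the total decrease of $X$ exceeds the number of removals by only $o(N)$.

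Suppose a site has more than $j$ neighbors of original degree at most $j$. When the first of these bonds disappears, that site has current degree above $j$, so it is the site being removed. This happens before the maximum degree reaches two. The removal lowers $X$ by at least
$$
1+\frac3{j(j+1)}-\frac3{(j+1)(j+2)}.
$$
The excess over one is a positive constant, so there are only $o(N)$ such sites. ∎

Since $1/(k+1)$ is convex, Eq. (13) is largest at a given mean degree for one degree or two consecutive degrees. The two-peak network with degrees four and five studied in [3] has a distribution of this form.

## V. Summary

We have maximized the giant component given by the cavity equations over all degree-degree correlations. For monotone targeted attacks, the maximum is the value of Eq. (4) and is attained by Eq. (6). For highest-degree-first removal it takes the explicit form of Eq. (8). The onion always has the best threshold, but it has the largest giant component only under condition (9). We have also located the optimum for two-peak networks, bounded the giant component of arbitrary graphs, and solved the optimization problem of [8] asymptotically for a fixed tie-breaking order.

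Several cases remain open. For nonmonotone attacks with three or more layers, Eq. (4) is in general only an upper bound. Bond attacks that are not of product form, including the one applied to two-peak networks in [3], are not covered. With random tie-breaking, Eq. (13) remains an upper bound, but we do not claim that it is attained.
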